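\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\marg}{\operatorname{marg}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Cautious Belief and Iterated Admissibility\\ in Compact Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and De Vito proved that, for finite games and terminal lexicographic type structures, the strategies consistent with cautious rationality and common cautious belief in cautious rationality are the iteratively admissible ones. We extend this theorem to all compact continuous games, to some discontinuous games, and to transfinite rounds of elimination. Beliefs are sequences of finite measures, with lexicographic probability systems as a special case. One Polish type structure serves for all payoffs, and belief-completeness can replace terminality. We show that compactness is necessary, and that no Borel model of complete preferences satisfying independence supports the result. For finite games and lexicographic beliefs, we weaken the terminality hypothesis and find the exact length of the beliefs required.
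\end{abstract}

\section{Introduction}

\emph{Iterated admissibility} (henceforth IA) removes all weakly dominated strategies, round after round. The procedure makes sense when players choose quantities or demands from an interval. The epistemic analysis of IA that began with Brandenburger, Friedenberg and Keisler (2008) is, however, an analysis of finite games.

Catonini and De Vito (2023, henceforth CDV) model beliefs as \emph{lexicographic probability systems} (LPS's; Blume et al.\ 1991a). They say that a player \emph{cautiously believes} an event if each of its payoff-relevant parts is infinitely more likely to her than its complement. Their main result, Theorem 1, identifies IA with the behavior allowed by \emph{cautious rationality and common cautious belief in cautious rationality}, and it does the same round by round. It has two hypotheses: the game is finite, and the type structure is terminal with respect to finite type structures.

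Two obstacles arise in infinite games. An admissible strategy need not be a best reply to any full-support LPS, even with cubic payoffs. Moreover, an LPS has too few levels to follow infinitely many rounds of elimination, and these occur even with quadratic payoffs. Thus both conclusions of CDV's theorem are false for continuous games on the unit square if beliefs are LPS's (Examples \ref{ex:cubic} and \ref{ex:half}).

\paragraph{Our contribution}
We remove both obstacles by letting a belief be a sequence of finite measures, with acts compared in the limit. Every LPS is a belief of this kind. Type spaces remain Polish, measures remain countably additive, and cautious belief keeps its definition in terms of bets.

Theorem \ref{th:main} gives both of CDV's conclusions for every compact continuous game, and for a class of discontinuous games that includes the Nash demand game. It also characterizes the transfinite rounds. The type structure may be terminal with respect to countable structures, or it may be just belief-complete. With LPS's, belief-completeness is insufficient even in finite games (CDV, Theorem 5).

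Theorem \ref{th:finite} returns to CDV's own setting. It obtains their conclusions from a strictly weaker richness condition, which some compact type structures satisfy, and it determines how long the LPS's must be.

Two further results show what cannot be improved. Our beliefs may induce incomplete preferences, and Theorem \ref{th:complete} shows that this is unavoidable for Borel preferences satisfying independence. Theorem \ref{th:sharp} shows that the characterization fails as soon as one strategy space is not compact. For uncountable strategy spaces it fails under \emph{every} Borel notion of rationality.

\paragraph{Related literature}
Other foundations for IA in finite games include Yang (2015), Dekel et al.\ (2016), Halpern and Pass (2019), and Keisler and Lee (2023). Two papers are close to our model of beliefs. Lee (2016) uses hierarchies of LPS's of unbounded length, and his idea of inserting ever more important levels reappears in Lemma \ref{lem:layers}. Ziegler and Zuazo-Garin (2020) use incomplete preferences. The link between LPS's and sequences of measures goes back to Blume et al.\ (1991b).

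For a single decision maker, approximate optimality along a sequence of unnormalized priors is the classical test for admissibility of Blyth (1951) and Stein (1955). Lemma \ref{lem:stein} is a version of Stein's theorem. Duanmu et al.\ (2022) give a nonstandard counterpart. Kambhampati (2026) shows that LPS's suffice when there are finitely many states; see also Cheng and B\"orgers (2026).

For rationalizability and strict dominance in infinite games, see Lipman (1994), Apt (2007), Arieli (2010), and Echenique and Friedenberg (2026). The preprint \emph{The Epistemic Representation Principle} characterizes a different procedure, iterated belief admissibility, by ordinary common belief. Embedding a small type structure in a rich one is the method of Friedenberg and Keisler (2021) and CDV. The compactness argument in Theorem \ref{th:finite} follows Friedenberg (2010).

\paragraph{Structure of the paper}
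Section \ref{s:IA} defines the games and the elimination procedure. Sections \ref{s:types} and \ref{s:cb} set up the epistemic model. Section \ref{s:main} presents the four theorems, and Section \ref{s:disc} discusses their scope. The remaining proofs are in Appendices A--C.

\section{Iterated admissibility in compact games}\label{s:IA}

For a Polish space $X$, let $\M(X)$ and $\M_+(X)$ be the Polish spaces of Borel probability measures and of non-zero finite Borel measures on $X$, with the weak topology. A \textbf{game} is $G=\langle I,(S_i,\pi_i)_{i\in I}\rangle$, where $2\le |I|<\infty$, each $S_i$ is a non-empty Polish space, and each $\pi_i:\prod_j S_j\to\mathbb R$ is bounded and Borel. The subscript $-i$ denotes a product over $j\neq i$. For $\sigma\in\M(S_i)$ and $\nu\in\M_+(S_{-i})$, put $\pi_i(\sigma,\nu):=\int\pi_i\,d(\sigma\otimes\nu)$. Points are identified with Dirac measures.

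A \textbf{relevance topology} on $S_{-i}$ is a first-countable topology whose open sets are Borel and whose subspaces are all separable and Lindel\"of. Its open sets will be the contingencies that a cautious player must take into account. Unless we say otherwise, it is the product topology.

\begin{definition}\label{def:regular}
A game with relevance topologies $(\tau_i)_{i\in I}$ is \textbf{regular} if, for each $i$:
\begin{itemize}
\item[(a)] $S_i$ is compact, and $\pi_i(\cdot,s_{-i})$ is upper semicontinuous for each $s_{-i}$;
\item[(b)] $\pi_i(s_i,\cdot)$ is $\tau_i$-continuous for each $s_i$.
\end{itemize}
\end{definition}

Every compact continuous game is regular. So is the Nash demand game, where $S_i=[0,1]$ and $\pi_i=s_i\one\{\sum_j s_j\le1\}$. For this game, let $\tau_i$ be generated by the sets $\{a<\sum_{j\ne i}s_j\le b\}$; it inherits the required properties from the Sorgenfrey line. Under (b), first countability and dominated convergence make $\pi_i(\sigma,\cdot)$ $\tau_i$-continuous for every mixed strategy $\sigma$.

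\begin{definition}
Fix $Q\subseteq S_{-i}$ and $\sigma,\sigma'\in\M(S_i)$. Say $\sigma'$ \textbf{dominates} $\sigma$ on $Q$ if $\pi_i(\sigma',\cdot)\ge\pi_i(\sigma,\cdot)$ on $Q$, with strict inequality somewhere on $Q$. Say $\sigma$ is \textbf{admissible against} $Q$ if $Q\ne\emptyset$ and no mixed strategy dominates $\sigma$ on $Q$.
\end{definition}

\begin{definition}
Put $S_i^0:=S_i$. Let $S_i^{m+1}$ consist of those $s_i\in S_i^m$ that are not dominated on $S_{-i}^m$ by a mixed strategy concentrated on $S_i^m$. The members of $S_i^\infty:=\bigcap_m S_i^m$ are \textbf{iteratively admissible}.
\end{definition}

To continue past the finite rounds, we allow comparisons with all strategies. For each ordinal $\alpha$, let
\[
A_i^\alpha:=\{s_i\in S_i: s_i\text{ is admissible against }A_{-i}^\gamma\text{ for every }\gamma<\alpha\}.
\]

\begin{remark}\label{rem:closure}
In a regular game, admissibility against $Q$ depends only on the $\tau_i$-closure of $Q$. By the Lindel\"of property, there is a countable $\gamma$ such that $A_{-i}^\gamma$ and $A_{-i}^{\gamma+1}$ have the same $\tau_i$-closure for every $i$. Then $A_i^{\gamma+2}=A_i^{\gamma+1}$ for every $i$. Hence there is a countable ordinal $\kappa$ with $A_i^\alpha=A_i^\kappa$ for all $i$ and all $\alpha\ge\kappa$.
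\end{remark}

The \textbf{regret} of $\sigma$ under $\nu\in\M_+(S_{-i})$ is
\[
r_i(\sigma,\nu):=\sup_{s_i\in S_i}\pi_i(s_i,\nu)-\pi_i(\sigma,\nu).
\]
It is non-negative and subadditive in $\nu$. The next two lemmas are proved in Appendix A.

\begin{lemma}\label{lem:stein}
Fix a regular game and a non-empty countable set $D\subseteq S_{-i}$. Let $\rho$ be a finite measure concentrated on $D$ that charges every point of $D$. Then $\sigma\in\M(S_i)$ is admissible against $D$ if and only if $\inf_\nu r_i(\sigma,\rho+\nu)=0$, where $\nu$ ranges over the finitely supported non-negative measures on $D$.
\end{lemma}

\begin{lemma}\label{lem:local}
In a regular game, $S_i^m=A_i^m$ for every finite $m$, and this set is non-empty and Borel. Hence $S_i^\infty=A_i^\omega$.
\end{lemma}

\section{Asymptotic beliefs and type structures}\label{s:types}

\subsection{Asymptotic probability systems}

\begin{definition}
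An \textbf{asymptotic probability system} (\textbf{APS}) on a Polish space $X$ is a sequence $\lambda=(\lambda_n)_{n\ge1}$ in $\M_+(X)$. We write $\Lambda(X):=\M_+(X)^{\mathbb N}$ for the Polish space of APS's.
\end{definition}

One may write $\lambda_n=\mu_n/\varepsilon_n$, where $\mu_n$ is a probability measure and $\varepsilon_n$ is the unit in which expected payoffs are measured. Marginals and images are taken term by term, and $\widehat f$ denotes the image map of a Borel function $f$. An APS is concentrated on a set if all its terms are.

An \textbf{act} is a bounded Borel function on $X$. Given $\lambda$, define
\[
f\succsim g\iff\liminf_n\int(f-g)\,d\lambda_n\ge0,
\qquad
f\rhd g\iff\liminf_n\int(f-g)\,d\lambda_n>0 .
\]
Replacing the lower limit by the limit along a free ultrafilter gives a complete, transitive preference that satisfies independence. The relations $\succsim$ and $\rhd$ are weak and strict preference under \emph{all} these completions.

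We identify an LPS $(\mu^1,\dots,\mu^k)\in\M(X)^k$ with the APS
\begin{equation}\label{eq:lps}
\lambda_n:=\sum_{l=1}^k n^{k-l}\mu^l .
\end{equation}
This identification is injective and commutes with images. Here $\int(f-g)\,d\lambda_n$ is a polynomial in $n$, so $\succsim$ and $\rhd$ are exactly the weak and strict lexicographic preferences.

\subsection{Type structures}

\begin{definition}
A \textbf{type structure} $\mathcal T=\langle S_i,T_i,\beta_i\rangle_{i\in I}$ consists of non-empty Polish spaces $T_i$ and Borel maps $\beta_i:T_i\to\Lambda(S_{-i}\times T_{-i})$. It is \textbf{finite} or \textbf{countable} if every $T_i$ is so. It is \textbf{lexicographic} if every $\beta_i(t_i)$ is an LPS, and \textbf{belief-complete} if every $\beta_i$ is onto $\Lambda(S_{-i}\times T_{-i})$.
\end{definition}

A \textbf{type morphism} from $\mathcal T'$ to $\mathcal T$ is a profile of Borel maps $\varphi_i:T_i'\to T_i$ satisfying $\beta_i\circ\varphi_i=\widehat{(\mathrm{Id},\varphi_{-i})}\circ\beta_i'$. Call $\mathcal T$ \textbf{terminal} with respect to a class of structures if it receives a type morphism from each member of the class.

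\begin{proposition}\label{prop:exist}
For any Polish spaces $(S_i)_{i\in I}$, there is a type structure that is both belief-complete and terminal with respect to all type structures.
\end{proposition}

The construction is in Appendix B. It does not involve the payoffs.

\section{Rationality and cautious belief}\label{s:cb}

Fix a game satisfying Definition \ref{def:regular}(b) and a type structure. When player $i$ is understood, write $\Omega:=S_{-i}\times T_{-i}$ and identify $\sigma\in\M(S_i)$ with the act $(s_{-i},t_{-i})\mapsto\pi_i(\sigma,s_{-i})$. The symbols $\Proj$ and $\marg$ denote the projection and the marginal on the strategy coordinates.

\subsection{Rationality}

\begin{definition}
Under an APS $\lambda$, a strategy $s_i$ is
\begin{itemize}
\item \textbf{uniformly optimal} if $r_i(s_i,\marg\lambda_n)\to0$;
\item \textbf{optimal} if $s_i\succsim\sigma$ for every $\sigma\in\M(S_i)$;
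\item \textbf{undefeated} if there is no $\sigma\in\M(S_i)$ with $\sigma\rhd s_i$.
\end{itemize}
\end{definition}

Each condition implies the next. For an LPS in a finite game, all three say that $s_i$ is a lexicographic best reply. Indeed, an undefeated strategy is such a best reply, and by \eqref{eq:lps} the regret of such a best reply is eventually zero.

Our theorems do not depend on which notion is adopted. We fix any set $R_i\subseteq S_i\times T_i$ of \textbf{rational} pairs with two properties. It contains every $(s_i,t_i)$ such that $s_i$ is uniformly optimal under $\beta_i(t_i)$, and it contains only pairs such that $s_i$ is undefeated under $\beta_i(t_i)$.

\subsection{Infinitely more likely and cautious belief}

Following Lo (1999), a Borel set $E$ is \textbf{infinitely more likely} than a Borel set $F$, written $E\gg F$, if $\one_E\rhd c\one_F$ for every $c>0$. Equivalently,
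\[
\liminf_n\lambda_n(E)>0\quad\text{and}\quad\lambda_n(F)/\lambda_n(E)\to0 .
\]
The relation persists if $E$ grows or $F$ shrinks. For an LPS, let $\mathcal I(E)$ be the first $l$ with $\mu^l(E)>0$, or $\infty$ if there is none. By \eqref{eq:lps}, $E\gg F$ then means $\mathcal I(E)<\mathcal I(F)$.

\begin{definition}\label{def:cb}
Type $t_i$ \textbf{cautiously believes} a set $E\subseteq\Omega$ if $E\ne\emptyset$ and there is a Borel set $F\subseteq E$, called a \textbf{witness}, such that under $\beta_i(t_i)$
\[
F\cap(O\times T_{-i})\gg\Omega\setminus F
\quad\text{for every $\tau_i$-open set $O$ that meets $\Proj E$.}
\]
Type $t_i$ is \textbf{cautious} if it cautiously believes $\Omega$.
\end{definition}

If $E$ is Borel, one can always take $F=E$. So, for finite games and LPS's, these are CDV's notions (see their Theorem A.1 and Remark 2). Witnesses serve only to make the definition meaningful when $R_i$ is not Borel.

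\begin{proposition}\label{prop:sound}
If $(s_i,t_i)\in R_i$ and $t_i$ cautiously believes $E$, then $s_i$ is admissible against $\Proj E$.
\end{proposition}

\begin{proof}
Suppose $\sigma$ dominates $s_i$ on $\Proj E$. Let $\Delta:=\pi_i(\sigma,\cdot)-\pi_i(s_i,\cdot)$ and $c:=\sup|\Delta|$. For some $\varepsilon>0$, the $\tau_i$-open set $O:=\{\Delta>\varepsilon\}$ meets $\Proj E$. If $F$ is a witness, then
\[
\Delta\ \ge\ \varepsilon\one_{F\cap(O\times T_{-i})}-c\one_{\Omega\setminus F}\ \rhd\ 0 .
\]
Thus $\sigma\rhd s_i$, contrary to rationality.
\end{proof}

\begin{example}\label{ex:cubic}
Ann ($a$) and Bob ($b$) choose from $[0,1]$, with $\pi_a=s_as_b(s_b-s_a)$ and $\pi_b=0$. A mixture $\sigma\ne\delta_0$ earns $s_b^2\int s_a\,d\sigma-s_b\int s_a^2\,d\sigma$, which is negative for small $s_b>0$. So $0\in S_a^\infty$.

Take any cautious LPS, and consider its first component whose marginal on $S_b$ is not $\delta_0$. All strategies tie under the earlier components, and under this one a small $s_a>0$ earns a positive payoff. Hence no cautious lexicographic type rationally plays $0$.

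Now let $\marg\lambda_n$ be Lebesgue measure plus $n^2\delta_{1/n}$. This belief is cautious. Strategy $s_a$ earns $\frac43s_a-(n+\frac12)s_a^2$, so $0$ is uniformly optimal.
\end{example}

\section{Epistemic analysis}\label{s:main}

\subsection{Epistemic analysis of IA in regular games}

Let $\mathbf B_i^c(E)$ be the set of pairs $(s_i,t_i)$ such that $t_i$ cautiously believes $E$. Put $R_i^0:=S_i\times T_i$ and, for each ordinal $\alpha\ge1$,
\[
R_i^\alpha:=R_i\cap\bigcap_{\gamma<\alpha}\mathbf B_i^c(R_{-i}^\gamma).
\]
Thus $R_i^1$ is cautious rationality, and $R_i^{m+1}=R_i^m\cap\mathbf B_i^c(R_{-i}^m)$ for $m\ge1$. The set $R_i^\infty:=R_i^\omega=\bigcap_mR_i^m$ expresses \textbf{cautious rationality and common cautious belief in cautious rationality}. If rationality means uniform optimality and the game is regular, then $R_i^\alpha$ is Borel for every countable $\alpha$ (Lemma \ref{lem:borel} in Appendix C).

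\begin{theorem}\label{th:main}
Fix a regular game and a type structure that is either belief-complete or terminal with respect to countable type structures. Then, for every player $i$:
\begin{itemize}
\item[(i)] $\Proj R_i^m=S_i^m$ for every finite $m$;
\item[(ii)] $\Proj R_i^\infty=S_i^\infty$;
\item[(iii)] $\Proj R_i^\alpha=A_i^\alpha$ for every countable ordinal $\alpha$ and, in the terminal case, for every ordinal $\alpha$.
\end{itemize}
\end{theorem}

By Proposition \ref{prop:exist}, a single structure serves for all regular games on given strategy spaces. The proof needs two preparatory results. The first merges countably many justifications of a strategy into one belief, giving later rounds priority over earlier ones.

\begin{lemma}\label{lem:layers}
Fix a regular game, a Polish space $Y$, and a non-empty countable set $\Gamma$ of ordinals. Let $(E^\gamma)_{\gamma\in\Gamma}$ be a decreasing family of countable subsets of $X:=S_{-i}\times Y$. Suppose $s_i$ is admissible against each $\Proj E^\gamma$. Then there is an APS on $X$, concentrated on $\bigcup_\gamma E^\gamma$, under which $s_i$ is uniformly optimal and
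\[
\{x\}\gg X\setminus E^\gamma\qquad\text{for all }\gamma\in\Gamma\text{ and }x\in E^\gamma .
\]
\end{lemma}

\begin{proof}
Write $\Gamma$ as an increasing union of non-empty finite sets $\Gamma_n$. For each $\gamma$, fix a probability measure $\rho^\gamma$ on $E^\gamma$ that charges every point.

Fix $n$. We choose finite measures $\lambda_n^\gamma$ concentrated on $E^\gamma$, going through $\gamma\in\Gamma_n$ in increasing order. Let
\[
w_n^\gamma:=\sum_{\delta\in\Gamma_n,\ \delta<\gamma}\lambda_n^\delta(X)
\]
be the mass already used. Apply Lemma \ref{lem:stein} with $\rho=n(1+w_n^\gamma)\marg\rho^\gamma$, and lift the resulting finitely supported measure from $\Proj E^\gamma$ to $E^\gamma$. Adding this lift to $n(1+w_n^\gamma)\rho^\gamma$ gives $\lambda_n^\gamma$ with
\[
\lambda_n^\gamma\ge n(1+w_n^\gamma)\rho^\gamma,
\qquad
r_i(s_i,\marg\lambda_n^\gamma)\le\frac1{n|\Gamma_n|}.
\]

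Put $\lambda_n:=\sum_{\gamma\in\Gamma_n}\lambda_n^\gamma$. By subadditivity, $r_i(s_i,\marg\lambda_n)\le1/n$. Next fix $\gamma\in\Gamma$ and $x\in E^\gamma$. The measures $\lambda_n^\delta$ with $\delta\ge\gamma$ are concentrated on $E^\gamma$. So, once $\gamma\in\Gamma_n$,
\[
\lambda_n(X\setminus E^\gamma)\le w_n^\gamma,
\qquad
\lambda_n(\{x\})\ge n(1+w_n^\gamma)\rho^\gamma(\{x\}).
\]
Hence $\{x\}\gg X\setminus E^\gamma$.
\end{proof}

The second preparatory result isolates the part of terminality that is used.

\begin{definition}
A \textbf{conjecture system} $(D_i,b_i)_{i\in I}$ consists of non-empty countable sets $D_i\subseteq S_i$ and, for each $s_i\in D_i$, an APS $b_i(s_i)$ on $S_{-i}$ concentrated on $D_{-i}$. A type structure \textbf{realizes} the system if there are non-empty Borel sets $T_i(s_i)\subseteq T_i$, for $i\in I$ and $s_i\in D_i$, with the following property. For every $t_i\in T_i(s_i)$, the belief $\beta_i(t_i)$ has marginal $b_i(s_i)$ and is concentrated on $W_{-i}$, where
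\[
W_j:=\bigcup_{s_j\in D_j}\{s_j\}\times T_j(s_j).
\]
\end{definition}

\begin{remark}\label{rem:realize}
A conjecture system defines a countable type structure. Its type spaces are the sets $D_i$, with the discrete topology, and the belief of type $s_i$ is the image of $b_i(s_i)$ under $x\mapsto(x,x)$. If $\varphi$ is a type morphism from this structure to $\mathcal T$, then $\mathcal T$ realizes the system with $T_i(s_i)=\{\varphi_i(s_i)\}$.
\end{remark}

Write $D_i^\gamma:=D_i\cap A_i^\gamma$. Call a conjecture system \textbf{adapted} if, for every $i$ and every ordinal $\gamma$:
\begin{itemize}
\item[(A1)] $D_{-i}^\gamma$ is $\tau_i$-dense in $A_{-i}^\gamma$;
\item[(A2)] if $s_i\in D_i^{\gamma+1}$, then under $b_i(s_i)$ the strategy $s_i$ is uniformly optimal, and $\{x\}\gg S_{-i}\setminus D_{-i}^\gamma$ for every $x\in D_{-i}^\gamma$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
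Fix a regular game. If a type structure realizes an adapted conjecture system, then $D_i^\alpha\subseteq\Proj R_i^\alpha\subseteq A_i^\alpha$ for every $i$ and every ordinal $\alpha$.
\end{lemma}

\begin{proof}
Let $W_i^\alpha:=W_i\cap(D_i^\alpha\times T_i)$. This is a Borel set with projection $D_i^\alpha$. We prove by induction that $W_i^\alpha\subseteq R_i^\alpha$ and $\Proj R_i^\alpha\subseteq A_i^\alpha$ for all $i$. The case $\alpha=0$ is trivial. Let $\alpha\ge1$. For each $\gamma<\alpha$, the induction hypothesis gives
\[
D_{-i}^\gamma\subseteq\Proj R_{-i}^\gamma\subseteq A_{-i}^\gamma .
\]
By (A1), these three sets have the same $\tau_i$-closure. Proposition \ref{prop:sound} and Remark \ref{rem:closure} now yield $\Proj R_i^\alpha\subseteq A_i^\alpha$.

Next let $(s_i,t_i)\in W_i^\alpha$ and $\gamma<\alpha$, so that $s_i\in D_i^{\gamma+1}$. By (A2), the pair is rational. We check that $F:=W_{-i}^\gamma\subseteq R_{-i}^\gamma$ witnesses cautious belief in $R_{-i}^\gamma$. A $\tau_i$-open set $O$ that meets $\Proj R_{-i}^\gamma$ contains some $x\in D_{-i}^\gamma$. Write $\beta_i(t_i)=(\lambda_n)$ and $b_i(s_i)=(\nu_n)$. Since $\lambda_n$ is concentrated on $W_{-i}$,
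\[
\lambda_n\big(F\cap(O\times T_{-i})\big)\ge\nu_n(\{x\}),
\qquad
\lambda_n(\Omega\setminus F)=\nu_n(S_{-i}\setminus D_{-i}^\gamma).
\]
By (A2), $F$ is a witness. Thus $(s_i,t_i)\in R_i^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:local}, it suffices to prove (iii).

\emph{The belief-complete case.} We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $\alpha\ge1$ be countable, and suppose $\Proj R_j^\gamma=A_j^\gamma$ for all $j$ and all $\gamma<\alpha$. Proposition \ref{prop:sound} gives $\Proj R_i^\alpha\subseteq A_i^\alpha$.

Conversely, let $s_i\in A_i^\alpha$. For each $\gamma<\alpha$, choose a countable set $C^\gamma\subseteq R_{-i}^\gamma$ whose projection is $\tau_i$-dense in the non-empty set $A_{-i}^\gamma$. Put $E^\gamma:=\bigcup_{\gamma\le\delta<\alpha}C^\delta$. These sets are countable and decreasing, and $E^\gamma\subseteq R_{-i}^\gamma$. By Remark \ref{rem:closure}, $s_i$ is admissible against each $\Proj E^\gamma$. Lemma \ref{lem:layers}, with $Y=T_{-i}$, gives an APS, which is the belief of some type $t_i$. Then $(s_i,t_i)$ is rational, and $E^\gamma$ witnesses that $t_i$ cautiously believes $R_{-i}^\gamma$. So $(s_i,t_i)\in R_i^\alpha$.

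\emph{The terminal case.} By Remark \ref{rem:realize} and Lemma \ref{lem:transfer}, it is enough to find an adapted system that contains any prescribed strategy. Let $\kappa$ be as in Remark \ref{rem:closure}. For each $i$ and each $\gamma\le\kappa$, choose a countable $\tau_i$-dense subset of $A_{-i}^\gamma$. Let $D_j$ consist of the $j$-th coordinates of all the chosen profiles, together with the prescribed strategy if it belongs to $j$. Then $D_j$ is countable and (A1) holds for $\gamma\le\kappa$.

For $s_i\in D_i^1$, obtain $b_i(s_i)$ from Lemma \ref{lem:layers}, with $Y$ a singleton,
\[
\Gamma=\{\gamma\le\kappa:s_i\in A_i^{\gamma+1}\},\qquad E^\gamma=D_{-i}^\gamma .
\]
For the other $s_i\in D_i$, take any APS concentrated on $D_{-i}$. Then (A2) holds for $\gamma\le\kappa$. For $\gamma>\kappa$, both conditions coincide with those for $\kappa$.
\end{proof}

\subsection{Lexicographic type structures}

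Let $\ell_i$ be the number, possibly infinite, of distinct sets among the $\tau_i$-closures of $S_{-i}^0,S_{-i}^1,\dots$.

\begin{proposition}\label{prop:length}
Fix a regular game and a lexicographic type structure in which conclusion (i) of Theorem \ref{th:main} holds. If $(s_i,t_i)\in R_i^\infty$, then $\beta_i(t_i)$ has length at least $\ell_i$.
\end{proposition}

\begin{proof}
Let $k$ be the length. For $m\ge0$, let $F^m$ witness cautious belief in $R_{-i}^m$. The index $e_m:=\mathcal I(\Omega\setminus F^m)$ lies in the $k$-element set $\{2,\dots,k\}\cup\{\infty\}$. Suppose the closure of $S_{-i}^{m'}$ is strictly smaller than that of $S_{-i}^m$, and let $O$ be its complement. Then $O$ meets $S_{-i}^m$, and $F^m\cap(O\times T_{-i})$ is disjoint from $F^{m'}$. So
\[
e_{m'}\le\mathcal I\big(F^m\cap(O\times T_{-i})\big)<e_m .
\]
Distinct closures thus give distinct indices, and $\ell_i\le k$.
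\end{proof}

\begin{example}\label{ex:half}
Let $S_a=S_b=[0,1]$ and $\pi_i=-(s_i-s_{-i}/2)^2$. Then $S_i^m=[0,2^{-m}]$, so $S_i^\infty=\{0\}$ and $\ell_i=\infty$. In any lexicographic structure that satisfies conclusion (i), the sets $R_i^\infty$ are empty and conclusion (ii) fails.
\end{example}

In finite games the bound of Proposition \ref{prop:length} is attained.

\begin{theorem}\label{th:finite}
Fix a finite game. Let $\mathcal T$ be a lexicographic type structure that realizes every conjecture system in which each $b_i(s_i)$ is an LPS of length $\ell_i$. Then conclusions (i) and (ii) of Theorem \ref{th:main} hold. The hypothesis is satisfied in each of the following cases:
\begin{itemize}
\item[(a)] $\mathcal T$ is terminal with respect to finite lexicographic type structures;
\item[(b)] each $T_i$ is compact, each $\beta_i$ is continuous into the direct sum of the spaces $\M(S_{-i}\times T_{-i})^k$, and the range of $\beta_i$ contains every LPS of length $\ell_i$.
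\end{itemize}
\end{theorem}

The proof is in Appendix C. Case (a) is CDV's Theorem 1. For an instance of (b), let $T_i$ be the Cantor set and let $\beta_i$ be any continuous surjection onto the compact metrizable space $\M(S_{-i}\times T_{-i})^{\ell_i}$. This structure violates (a), because type morphisms preserve length. Hence the hypothesis of Theorem \ref{th:finite} is strictly weaker than CDV's.

\subsection{Limits of the characterization}

One would like Theorem \ref{th:main} to hold with complete preferences, and for all games on Polish spaces. Neither is possible. The proofs are in Appendix C.

Call a relation $\succsim$ on $C[0,1]$ a \textbf{cautious linear weak order} if it is complete and transitive, if $f\succsim g$ implies $cf+h\succsim cg+h$ for all $c>0$ and all $h$, and if every non-zero $f\ge0$ is strictly preferred to $0$. Call it \textbf{Borel} if $\{f:f\succsim0\}$ is Borel for the supremum norm. Every full-support LPS induces such a relation.

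\begin{theorem}\label{th:complete}
There are a compact continuous two-player game with $S_b=[0,1]$ and a strategy $s_a\in S_a^\infty$ with the following property. No Borel cautious linear weak order satisfies $\pi_a(s_a,\cdot)\succsim\pi_a(s_a',\cdot)$ for all $s_a'\in S_a$.
\end{theorem}

\begin{theorem}\label{th:sharp}
Fix Polish spaces $(S_i)_{i\in I}$ and two players $a\neq b$. Suppose $S_a$ is not compact.
\begin{itemize}
\item[(i)] If $|S_b|\ge2$, there are bounded continuous payoffs for which conclusion (i) of Theorem \ref{th:main} fails in every type structure.
\item[(ii)] If $S_a$ and $S_b$ are uncountable, there are bounded continuous payoffs for which $S_a^1$ is not analytic.
\end{itemize}
With compact strategy spaces, $S_a^1$ can also be non-analytic if one drops from Definition \ref{def:regular} only upper semicontinuity, or only condition (b).
\end{theorem}

Thus, for Polish strategy spaces with at least two points each, some type structure yields the characterization for all bounded continuous payoffs \emph{if and only if} all the spaces are compact. Part (ii) does not depend on our model of beliefs. Projections of Borel sets are analytic, so in these games no Borel subset of $S_a\times T_a$, for any Polish $T_a$, projects onto Ann's admissible strategies.

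\section{Discussion}\label{s:disc}

\subsection{Conjunction and transfinite reasoning}

An LPS that cautiously believes each $R_{-i}^m$ in a finite game also cautiously believes their intersection (CDV, Proposition 2). An APS need not do so. This is why belief-completeness suffices in Theorem \ref{th:main}: a type in $R_i^\infty$ can be built from opposing types of finite order.

The failure of conjunction is forced by conclusion (ii). Add to Example \ref{ex:half} two players $c$ and $d$ who choose from $\{0,1\}$, with $\pi_c=s_c(s_d-s_a)$ and $\pi_d=0$. Then $S_c^\infty=\{0,1\}$, but $1$ dominates $0$ on $S_{-c}^\infty$. By Proposition \ref{prop:sound}, a type $t_c$ with $(0,t_c)\in R_c^\infty$ cannot cautiously believe $R_{-c}^\infty$.

Part (iii) supplies a condition that is itself cautiously believed. The decreasing sets $R_i^\alpha$ are eventually constant, say equal to $R_i^*$, and $R_i^*\subseteq\mathbf B_i^c(R_{-i}^*)$. In the terminal case, $\Proj R_i^*=A_i^\kappa$.

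\subsection{Countable vs finite terminality}

Suppose rationality means optimality or uniform optimality. Then ``countable'' cannot be replaced by ``finite'' in the terminality hypothesis of Theorem \ref{th:main}. In the game of Example \ref{ex:half}, let $Z_k$ be the Polish space of all profiles of belief maps with type sets $\{1,\dots,k\}$. Let $T_i$ be the direct sum of the spaces $Z_k\times\{1,\dots,k\}$. Give type $(z,l)$ the belief that $z$ assigns to $l$, renaming each opposing type $l'$ as $(z,l')$. Every finite structure maps into this one, after adding dummy types if needed. Each belief is concentrated on finitely many opposing types.

A cautious type has at most one optimal strategy. Indeed, the payoff of $(s+s')/2$ exceeds the average payoff of $s$ and $s'$ by the constant $(s-s')^2/4$, and $\liminf_n\lambda_n(\Omega)>0$. So the part of any belief of Ann that lies in $R_b^1$ is carried by finitely many strategies. If $\Proj R_b^1=[0,\frac12]$, it follows that $R_a^2=\emptyset$.

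\subsection{What is not covered}

Theorem \ref{th:sharp} leaves room for particular non-regular games. Auctions and Bertrand games with evenly split ties violate upper semicontinuity, and we make no claim about them. We also do not extend CDV's results on self-admissible sets.

\section*{Appendix A. Proofs for Section \ref{s:IA}}

In a regular game, Fatou's lemma shows that $s_i\mapsto\pi_i(s_i,\nu)$ is upper semicontinuous for every finite measure $\nu$. Hence $\sigma\mapsto\pi_i(\sigma,\nu)$ is upper semicontinuous on the compact set $\M(S_i)$.

\begin{proof}[Proof of Lemma \ref{lem:stein}]
Let $f(\sigma',\nu):=\pi_i(\sigma',\rho+\nu)-\pi_i(\sigma,\rho+\nu)$, so that $r_i(\sigma,\rho+\nu)=\max_{\sigma'}f(\sigma',\nu)$. If $\sigma'$ dominates $\sigma$ on $D$, then $f(\sigma',\nu)\ge f(\sigma',0)>0$ for every $\nu$. So the infimum is positive.

Suppose instead that $\sigma$ is admissible against $D$. The function $f$ is affine in each variable and upper semicontinuous in $\sigma'$, which ranges over a compact convex set. By the minimax theorem of Fan (1953),
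\[
\inf_\nu\max_{\sigma'}f(\sigma',\nu)=\sup_{\sigma'}\inf_\nu f(\sigma',\nu).
\]
If $\sigma'$ earns less than $\sigma$ at some point of $D$, then $\inf_\nu f(\sigma',\nu)=-\infty$. Otherwise, admissibility makes their payoffs equal on $D$, and $f(\sigma',\cdot)=0$. The latter case occurs for $\sigma'=\sigma$, so the right side is $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Fix a non-empty $Q\subseteq S_{-i}$, a countable $\tau_i$-dense set $D\subseteq Q$, and $\rho$ as in Lemma \ref{lem:stein}. Payoffs are bounded, so the infimum in that lemma can be taken over the countably many $\nu$ with rational weights. Hence $g(s_i):=\inf_\nu r_i(s_i,\rho+\nu)$ is Borel. Its zeros are the pure strategies admissible against $Q$. If a mixed strategy $\sigma$ is admissible against $Q$, then
\[
0\le\int g\,d\sigma\le\inf_\nu\int r_i(s_i,\rho+\nu)\,d\sigma(s_i)=\inf_\nu r_i(\sigma,\rho+\nu)=0 .
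\]
So $\sigma$ is concentrated on the Borel set of pure strategies admissible against $Q$.

Assume inductively that $S_j^k=A_j^k\ne\emptyset$ for all $j$ and all $k\le m$. For $k\le m$, let $\rho^k$ be a probability measure on a countable $\tau_i$-dense subset of $A_{-i}^k$ that charges every point of this subset. Given $\sigma\in\M(S_i)$, the set
\[
K:=\{\sigma'\in\M(S_i):\pi_i(\sigma',\cdot)\ge\pi_i(\sigma,\cdot)\text{ on }A_{-i}^m\}
\]
is non-empty and compact. Maximize $\pi_i(\cdot,\rho^m),\dots,\pi_i(\cdot,\rho^0)$ over $K$ lexicographically, in this order. Each successive set of maximizers is non-empty and compact, so there is a maximizer $\sigma^*$.

Suppose some $\sigma'$ dominates $\sigma^*$ on $A_{-i}^k$, where $k\le m$. Then $\sigma'\in K$. It does at least as well as $\sigma^*$ against $\rho^m,\dots,\rho^{k+1}$, and by continuity and density it does strictly better against $\rho^k$. This contradicts the choice of $\sigma^*$. So $\sigma^*$ is admissible against each of $A_{-i}^0,\dots,A_{-i}^m$. By the first paragraph, $A_i^{m+1}$ is Borel and $\sigma^*$ is concentrated on it. In particular, $A_i^{m+1}\ne\emptyset$.

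Clearly $A_i^{m+1}\subseteq S_i^{m+1}$. If $s_i\in A_i^m\setminus A_i^{m+1}$, some $\sigma$ dominates $s_i$ on $A_{-i}^m$. So does the corresponding $\sigma^*$, which is concentrated on $S_i^m$. Thus $s_i\notin S_i^{m+1}$.
\end{proof}

\section*{Appendix B. Proof for Section \ref{s:types}}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use the standard construction of hierarchies (cf.\ Brandenburger and Dekel 1993). Let $H_i^0$ be a singleton and $H_i^{k+1}:=\Lambda(S_{-i}\times H_{-i}^k)$. Define continuous maps $p_i^k:H_i^{k+1}\to H_i^k$ by taking $p_i^0$ constant and $p_i^{k+1}:=\widehat{(\mathrm{Id},p_{-i}^k)}$. Let
\[
T_i:=\Big\{(h^k)_k\in\prod_kH_i^k:\ p_i^k(h^{k+1})=h^k\text{ for all }k\Big\}.
\]
This is a closed subset of a Polish space.

Define $\psi_i:\Lambda(S_{-i}\times T_{-i})\to T_i$ by letting coordinate $k+1$ of $\psi_i(\lambda)$ be the image of $\lambda$ on $S_{-i}\times H_{-i}^k$. This map is continuous. For $(h^k)\in T_i$ and fixed $n$, the $n$-th terms of $h^1,h^2,\dots$ are consistent finite measures with a common total mass. By Kolmogorov's extension theorem, they are the images of a unique measure on the inverse limit $S_{-i}\times T_{-i}$. So $\psi_i$ is a bijection. Its inverse $\beta_i$ is onto, and is Borel by the Lusin--Souslin theorem.

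Given a type structure $\mathcal T'$, let $\varphi_i^0$ be constant and $\varphi_i^{k+1}:=\widehat{(\mathrm{Id},\varphi_{-i}^k)}\circ\beta_i'$. By induction, these maps are Borel and $p_i^k\circ\varphi_i^{k+1}=\varphi_i^k$. Thus $\varphi_i:=(\varphi_i^k)_k$ maps $T_i'$ into $T_i$, which is therefore non-empty. By construction, $\psi_i\circ\widehat{(\mathrm{Id},\varphi_{-i})}\circ\beta_i'=\varphi_i$. Applying $\beta_i$ shows that $\varphi$ is a type morphism.
\end{proof}

\section*{Appendix C. Proofs for Section \ref{s:main}}

\begin{lemma}\label{lem:borel}
Fix a regular game and any type structure. If rationality means uniform optimality, then $R_i^\alpha$ is Borel for every countable $\alpha$.
\end{lemma}

\begin{proof}
The function $(s_i,\nu)\mapsto\pi_i(s_i,\nu)$ is Borel, and it is upper semicontinuous in $s_i$. So $\{\nu:\max_{s_i}\pi_i(s_i,\nu)\ge c\}$ is the projection of a Borel set with compact sections. Such projections are Borel (Kechris 1995, Theorem 18.18). Hence $r_i$ is Borel on $S_i\times\M_+(S_{-i})$, and $R_i$ is Borel.

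We have $\mathbf B_i^c(\emptyset)=\emptyset$. Let $E\subseteq\Omega$ be non-empty and Borel. Take a countable $\tau_i$-dense subset of $\Proj E$, and a countable base of open neighborhoods at each of its points. Every $\tau_i$-open set meeting $\Proj E$ contains one of these neighborhoods. So Definition \ref{def:cb}, with $F=E$, reduces to countably many Borel conditions, and $\mathbf B_i^c(E)$ is Borel. Induction on $\alpha$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Put $D_i:=S_i$. For $s_i\in A_i^1$, list the distinct sets $A_{-i}^\gamma$ with $s_i\in A_i^{\gamma+1}$ as $Q_1\subsetneq\dots\subsetneq Q_k=S_{-i}$. Elimination stops after finitely many rounds, so $k\le\ell_i$. In a finite game, a strategy admissible against $Q_l$ is a best reply to some probability measure $\nu^l$ with support $Q_l$ (Pearce 1984, Lemma 4). Let
\[
b_i(s_i):=(\nu^1,\dots,\nu^k,\nu^k,\dots,\nu^k),
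\]
of length $\ell_i$. For $s_i\notin A_i^1$, take any LPS of that length. For $s_i\in A_i^1$, every term of $b_i(s_i)$ gives $s_i$ zero regret, and $\mathcal I(\{x\})\le l<\mathcal I(S_{-i}\setminus Q_l)$ for $x\in Q_l$. So the system is adapted. Lemmas \ref{lem:local} and \ref{lem:transfer} give (i) and (ii).

Case (a) follows from Remark \ref{rem:realize}. For case (b), fix any conjecture system $(D_i,b_i)$ with LPS's of length $\ell_i$. Put $T_i^0(s_i):=T_i$ and
\[
V_j^k:=\bigcup_{s_j\in D_j}\{s_j\}\times T_j^k(s_j).
\]
Let $T_i^{k+1}(s_i)$ be the set of types whose belief has marginal $b_i(s_i)$ and is concentrated on $V_{-i}^k$. By induction and continuity of $\beta_i$, these sets are compact and decrease with $k$.

They are also non-empty. Choose $g_j(s_j)\in T_j^k(s_j)$ for all $j$ and $s_j\in D_j$. The image of $b_i(s_i)$ under $x\mapsto(x,g_{-i}(x))$ is an LPS of length $\ell_i$. So it is the belief of some type, and this type lies in $T_i^{k+1}(s_i)$. By compactness, $T_i(s_i):=\bigcap_kT_i^k(s_i)$ is non-empty. The beliefs of its members are concentrated on $\bigcap_kV_{-i}^k=W_{-i}$, so the system is realized.
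\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Let $h(x):=\max\{0,x-\frac12\}$. For $k\ge1$, let $g_k:[0,1]\to[-1,1]$ be continuous, vanish outside $J_k:=(\frac1{k+2},\frac1{k+1})$, and take both signs. Put $f_k:=h+g_k/k$ and $S_a:=\{0\}\cup\{\pm1/k:k\ge1\}$. Define
\[
\pi_a(0,\cdot):=0,\qquad\pi_a(\pm1/k,\cdot):=\pm f_k/k,\qquad\pi_b:=0 .
\]
The game is compact and continuous. A mixed strategy earns $\sum_kc_kf_k$ for some absolutely summable $(c_k)$, and this function equals $c_kg_k/k$ on $J_k$. If it is non-negative, every $c_k$ is zero. So $0$ is admissible, and $0\in S_a^\infty$ because Bob loses no strategies.

Suppose a Borel cautious linear weak order has $0\succsim\pm f_k/k$ for all $k$. The set $P:=\{f:f\succsim0\}$ is a convex cone. The linear space $N:=P\cap(-P)$ contains every $f_k$, so its closure $Y$ contains $h$.

By completeness, the Borel sets $P\cap Y$ and $-(P\cap Y)$ cover the Banach space $Y$. By Baire's theorem, $P\cap Y$ is comeager in some open ball $B(y,\varepsilon)$ of $Y$. For $z\in B(2y,2\varepsilon)$, both $P\cap Y$ and $z-(P\cap Y)$ are comeager in a neighborhood of $z/2$. They therefore meet, and $z\in P+P\subseteq P$. Since $N$ is dense in $Y$,
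\[
Y=B(2y,2\varepsilon)+N\subseteq P .
\]
In particular $-h\in P$, that is, $0\succsim h$. This contradicts cautiousness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
All payoffs not specified below are zero.

\emph{Part (i).} A non-compact metrizable space carries an unbounded continuous function. So there is a continuous $h:S_a\to[0,1)$ with minimum $0$ and supremum $1$. Let $w:S_b\to[0,1]$ be continuous and take the values $0$ and $1$. Put $v:=\max\{0,1-2h\}$ and
\[
\pi_a:=(1-w(s_b))h(s_a)+w(s_b)v(s_a),\qquad\pi_b:=-w(s_b).
\]
Then $S_b^1=\{w=0\}$. The strategies with $h=0$ are payoff-equivalent, and they alone earn $1$ when $w=1$. So they are admissible.

If $h(s_a)>0$, choose $s_a'$ with $h(s_a')>\max\{\frac12,h(s_a)\}$. Put weight $v(s_a)$ on a strategy with $h=0$ and the remaining weight on $s_a'$. This mixture ties with $s_a$ when $w=1$ and beats it when $w<1$. Hence $S_a^1=\{h=0\}$, and $S_a^2=S_a^1\ne\emptyset$ by payoff-equivalence. No strategy in this set is admissible against $S_{-a}^1$. If $\Proj R_j^1=S_j^1$ for all $j$, Proposition \ref{prop:sound} therefore gives $R_a^2=\emptyset$.

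\emph{Part (ii).} Let $K$ be the Cantor set, with a metric $d\le1$. Let $f:\mathbb N^{\mathbb N}\to K$ be continuous with non-Borel range $H$. By Souslin's theorem, $K\setminus H$ is not analytic. Let $V$ be the discrete set of finite sequences of natural numbers. For $v\in V$, let $F_v$ be the closure of $\{f(z):z\text{ extends }v\}$. By continuity, $\bigcap_nF_{z|n}=\{f(z)\}$.

We first use the strategy spaces $X:=K\sqcup V$ and $Y:=K\sqcup(V\cup\{\infty\})$, where $V\cup\{\infty\}$ is the one-point compactification. For $s,y\in K$ and $v,w\in V$, define Ann's payoff $u$ by
\begin{align*}
u(s,y)&:=-d(s,y), & u(s,w)&:=0,\\
u(v,y)&:=-d(F_v,y), & u(v,w)&:=3\cdot\one\{v\text{ is a child of }w\}-\one\{v=w\},
\end{align*}
and $u(\cdot,\infty):=0$. For each $v$, the payoff $u(v,w)$ is non-zero for at most two $w\in V$. So $u$ is bounded and continuous on $X\times Y$.

We claim that $s\in K$ is dominated if and only if $s\in H$. If $s=f(z)$, consider the mixture $\sum_{n\ge0}2^{-n-1}\delta_{z|n}$. It does at least as well as $s$ on $K$, since $s\in F_{z|n}$ for all $n$. It earns $2^{-n-2}$ at $w=z|n$, and $0$ at the other points of $V\cup\{\infty\}$. So it dominates $s$.

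Conversely, suppose $\sigma$ dominates $s$. The comparison at $y=s$ shows that $\sigma$ is concentrated on $\{s\}\cup\{v:s\in F_v\}$. Since $\sigma\ne\delta_s$, some node of $V$ has positive mass. The comparison at $w\in V$ shows that every node of positive mass has a child of positive mass. This yields a branch $z$ with $s\in F_{z|n}$ for all large $n$. Hence $s=f(z)$, which proves the claim.

We now transfer the example to the given spaces. The space $S_a$ contains a Cantor set and, disjoint from it, a countably infinite closed discrete set. So $X$ embeds in $S_a$ as a closed set. Also, $Y$ embeds in the Cantor set, and thus in $S_b$ as a closed set. A continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously, with values in that convex set (Dugundji 1951). So $x\mapsto\delta_x$ extends to continuous maps $p:S_a\to\M(X)$ and $q:S_b\to\M(Y)$. Put
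\[
\pi_a(s_a,s_b):=\int u\,d\big(p(s_a)\otimes q(s_b)\big).
\]
This payoff is bounded and continuous. A mixture $\sigma\in\M(S_a)$ dominates $s\in K$ on $S_b$ if and only if $\int p\,d\sigma\in\M(X)$ dominates $s$ on $Y$. Hence $S_a^1\cap K=K\setminus H$, and $S_a^1$ is not analytic.

\emph{The last assertion.} First, compactify $X$ by adding one point, and give this strategy the constant payoff $-1$ against $Y$. The resulting game is compact and satisfies condition (b). The proof of the claim is unchanged.

Second, let $S_a=S_b=K\times\{0,1\}$, and let $g:K\to K$ be Borel with range $H$. Put
\[
\pi_a((s,e),(y,0)):=-d(s,y),\qquad\pi_a((s,e),(y,1)):=e\cdot\one\{g(y)=s\}.
\]
This game satisfies condition (a). A mixture that dominates $(s,0)$ must be concentrated on $\{s\}\times\{0,1\}$. So $(s,0)$ is admissible if and only if $s\notin H$.
\end{proof}

\end{document}
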